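\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathsf{C}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}

\title{Presenting Distributive Laws via Free Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bonsangue, Hansen, Kurz and Rot states that a distributive law of a monad over a functor passes to the quotient of the monad by equations exactly when it preserves those equations. We give a simpler proof. The structure map of every model of the equations factors through the quotient map, so preservation implies at once that the lifted functor sends models to models. The quotient law can then be defined on generators, and each of its axioms is a one-line check on generators. The proof needs only the existence of free models, and it applies even when the quotient map is not an epimorphism.
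\end{abstract}

\maketitle

\section{Introduction}

Distributive laws describe how operations on a system interact with its behaviour. The operations are given by a monad $\T$, the type of behaviour by a functor $F$, and the interaction by a natural transformation $\lambda\colon TF\To FT$ subject to two axioms. For a free monad, such laws can be generated from operational rules~\cite{TP97}. When the operations satisfy equations, the axioms are harder to establish.

Bonsangue, Hansen, Kurz and Rot~\cite{BHKR13,BHKR15} reduced this task to a test on the equations; see also~\cite[Chapter~7]{Rot15}. Let $q\colon T\To T'$ be the quotient of $\T$ by equations $\E$. Their main theorem~\cite[Theorem~4.3]{BHKR15} says that $\lambda$ induces a law $\lambda'\colon T'F\To FT'$ if and only if $Fq\circ\lambda$ identifies the two sides of the equations. It has been applied to stream calculus and context-free grammars~\cite{BHKR15}, and to string diagrams~\cite{BPSZ19}.

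The proof in~\cite{BHKR15} treats $T'X$ as a quotient of $TX$. It constructs $\lambda'$ from a coequalizer, and obtains the multiplication law by transporting that of $\lambda$ along $q$ and cancelling an epimorphism. The cancellation requires a hypothesis on $T$.

In this paper we treat $T'X$ as the free model of $\E$. The main observation is that the structure map $\alpha$ of any model $A$ has the form $e\circ q_A$. The induced structure on $FA$ is therefore
\[
F\alpha\circ\lambda_A \;=\; Fe\circ(Fq_A\circ\lambda_A),
\]
and the bracketed arrow is the one that the test concerns. If $\lambda$ passes the test, then $FA$ is again a model. We can thus take the unit law as the \emph{definition} of $\lambda'$, and every remaining condition equates two homomorphisms that agree on generators. This proves the whole theorem, including uniqueness, under weaker hypotheses. Deriving a distributive law from a lifted functor is a classical idea, whose sources we discuss in Section~\ref{sec:conc}. Our proofs use only free algebras and the monad of an adjunction.

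\textit{Outline.} Section~\ref{sec:monads} describes the quotient monad by free models, and shows that this covers the setting of~\cite{BHKR15}. Section~\ref{sec:laws} recalls distributive laws and liftings. Section~\ref{sec:quot} proves the theorem and its variants for copointed functors and comonads. Section~\ref{sec:conc} compares the proof with earlier ones.

\section{Monads, Equations and Free Models}\label{sec:monads}

Fix a monad $\T=\tup{T,\eta,\mu}$ on a category $\Cat$. It need not be a free monad. The words \emph{algebra} and \emph{homomorphism} always refer to the Eilenberg--Moore category $\Alg(\T)$, whose forgetful functor we call $U$. The free algebra on $X$ is $\tup{TX,\mu_X}$: an arrow $f\colon X\to A$ into an algebra $\tup{A,\alpha}$ extends along $\eta_X$ to a unique homomorphism $f^\sharp=\alpha\circ Tf$. All structure maps $\alpha\colon TA\to A$ and all arrows $Tg$ are homomorphisms.

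As in~\cite{BHKR15}, \emph{equations} $\E=\tup{E,l,r}$ consist of a functor $E\colon\Cat\to\Cat$ and natural transformations $l,r\colon E\To T$. A \emph{model} is an algebra $\tup{A,\alpha}$ with $\alpha\circ l_A=\alpha\circ r_A$. The following is our only standing hypothesis.

\begin{assumption}\label{ass}
Every object $X$ has a \emph{free model}. This is a model $T'X$ with an arrow $\eta'_X\colon X\to T'X$, such that every arrow $f\colon X\to A$ into a model extends along $\eta'_X$ to a unique homomorphism $f^\flat\colon T'X\to A$.
\end{assumption}

Two homomorphisms from $TX$ to an algebra are equal if their composites with $\eta_X$ are equal. Likewise, two homomorphisms from $T'X$ to a model are equal if their composites with $\eta'_X$ are equal. In both cases we say that we compare them \emph{on generators}.

\begin{definition}[Quotient monad]\label{def:quot}
The \emph{quotient monad} $\T'=\tup{T',\eta',\mu'}$ is the monad of the adjunction between $\Cat$ and the category of models. Explicitly, $T'f=(\eta'_Y\circ f)^\flat$ for $f\colon X\to Y$, and $\mu'_X=(\id_{T'X})^\flat$. The \emph{quotient map} is $q_X=(\eta'_X)^\sharp\colon TX\to T'X$.
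\end{definition}

By construction $T'f$, $\mu'_X$ and $q_X$ are homomorphisms, and
\begin{equation}\label{eq:gen}
T'f\circ\eta'_X=\eta'_Y\circ f,\qquad
\mu'_X\circ\eta'_{T'X}=\id,\qquad
q_X\circ\eta_X=\eta'_X .
\end{equation}

\begin{lemma}\label{lem:q}
The quotient map has the following properties.
\begin{enumerate}
\item It is a monad morphism $\T\To\T'$.
\item It satisfies $q\circ l=q\circ r$.
\item Every model $\tup{A,\alpha}$ satisfies $\alpha=(\id_A)^\flat\circ q_A$. In particular, the structure map of $T'X$ is $\mu'_X\circ q_{T'X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compatibility with the units is part of~\eqref{eq:gen}. On generators, the homomorphisms $T'f\circ q_X$ and $q_Y\circ Tf$ both give $\eta'_Y\circ f$, and the homomorphisms $q_X\circ\mu_X$ and $\mu'_X\circ q_{T'X}\circ Tq_X$ both give $q_X$.

(2) If $\beta$ is the structure map of $T'X$, then $q_X\circ l_X=\beta\circ T\eta'_X\circ l_X=\beta\circ l_{T'X}\circ E\eta'_X$. The same holds for $r$, and $T'X$ is a model.

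(3) Both sides are homomorphisms $TA\to A$ that give $\id_A$ on generators.
\end{proof}

We now check that this setting includes that of~\cite{BHKR15}. The hypotheses there~\cite[Assumption~2.2]{BHKR15} are:
\begin{enumerate}
\item[(A1)] coequalizers exist in $\Alg(\T)$;
\item[(A2)] $Uc$ and $TUc$ are epic for every regular epi $c$ of $\Alg(\T)$;
\item[(A3)] $EUc$ is epic for every such $c$.
\end{enumerate}
Their quotient map at $X$ is the coequalizer $c\colon TX\to Q$ in $\Alg(\T)$ of
\begin{equation}\label{eq:pair}
(\mu_X\circ l_{TX})^\sharp,\ (\mu_X\circ r_{TX})^\sharp\colon\ TETX\to TX .
\end{equation}
Their quotient monad comes from the adjunction between $\Cat$ and the models that has unit $c\circ\eta_X$. By the next lemma, both agree with Definition~\ref{def:quot}. The lemma plays no other part in the proof of the theorem.

\begin{lemma}\label{lem:setting}
Under \textup{(A1)} and \textup{(A3)}, the algebra $Q$ with $\eta'_X=c\circ\eta_X$ is a free model on $X$, and $q_X=c$.
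\end{lemma}

\begin{proof}
A homomorphism $h\colon TX\to\tup{A,\alpha}$ satisfies
\[
h\circ\mu_X\circ l_{TX}=\alpha\circ Th\circ l_{TX}=\alpha\circ l_A\circ Eh,
\]
and similarly for $r$. Comparing on generators, $h$ coequalizes~\eqref{eq:pair} if and only if $\alpha\circ l_A\circ Eh=\alpha\circ r_A\circ Eh$. Taking $h=c$ and using (A3), we see that $Q$ is a model. If $A$ is any model and $f\colon X\to A$, then $h=f^\sharp$ meets the condition, so it factors uniquely through $c$. Hence $Q$ is free on $X$, and $q_X=(c\circ\eta_X)^\sharp=c$.
\end{proof}

\section{Distributive Laws and Liftings}\label{sec:laws}

Let $F$ be an endofunctor of $\Cat$. A \emph{distributive law} of $\T$ over $F$ is a natural transformation $\lambda\colon TF\To FT$ that satisfies the unit and multiplication laws
\[
\lambda_X\circ\eta_{FX}=F\eta_X,\qquad
\lambda_X\circ\mu_{FX}=F\mu_X\circ\lambda_{TX}\circ T\lambda_X .
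\]
We fix such a law. It lifts $F$ to algebras~\cite{Beck69,Joh75}, and we include the short verification.

\begin{lemma}\label{lem:lift}
If $\tup{A,\alpha}$ is an algebra, then so is $\tup{FA,F\alpha\circ\lambda_A}$. For these structures, $F$ sends homomorphisms to homomorphisms, and each $\lambda_X\colon TFX\to FTX$ is a homomorphism.
\end{lemma}

\begin{proof}
We have $F\alpha\circ\lambda_A\circ\eta_{FA}=F(\alpha\circ\eta_A)=\id$ and
\begin{align*}
F\alpha\circ\lambda_A\circ\mu_{FA}
&=F(\alpha\circ\mu_A)\circ\lambda_{TA}\circ T\lambda_A\\
&=F(\alpha\circ T\alpha)\circ\lambda_{TA}\circ T\lambda_A
=F\alpha\circ\lambda_A\circ T(F\alpha\circ\lambda_A).
\end{align*}
For a homomorphism $h\colon\tup{A,\alpha}\to\tup{B,\beta}$ we have
\[
Fh\circ F\alpha\circ\lambda_A=F\beta\circ FTh\circ\lambda_A=F\beta\circ\lambda_B\circ TFh .
\]
The last claim is the multiplication law.
\end{proof}

From now on, the outermost functor determines the algebra structure: $TY$ is the free algebra, $T'Y$ is the free model, and $FA$ carries the structure lifted from $A$.

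\section{Quotients of Distributive Laws}\label{sec:quot}

We first treat an arbitrary functor $F$, and then functors with additional structure.

\subsection{Plain Functors}

The following two notions are those of~\cite[Definitions~4.1 and~4.2]{BHKR15}.

\begin{definition}
The law $\lambda$ \emph{preserves} $\E$ if, for every object $X$,
\begin{equation}\label{eq:pres}
Fq_X\circ\lambda_X\circ l_{FX}=Fq_X\circ\lambda_X\circ r_{FX}.
\end{equation}
Given a distributive law $\lambda'$ of $\T'$ over $F$, the monad morphism $q$ is a \emph{morphism of distributive laws} from $\lambda$ to $\lambda'$ if $\lambda'_X\circ q_{FX}=Fq_X\circ\lambda_X$ for every $X$.
\end{definition}

Preservation is used only through the next lemma.

\begin{lemma}\label{lem:key}
If $\lambda$ preserves $\E$ and $\tup{A,\alpha}$ is a model, then $FA$ is a model.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:q}(3), the structure map of $FA$ is $F\big((\id_A)^\flat\big)\circ Fq_A\circ\lambda_A$. Its composites with $l_{FA}$ and $r_{FA}$ agree by~\eqref{eq:pres}.
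\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, and in particular under \textup{(A1)--(A3)}, these conditions are equivalent:
\begin{enumerate}
\item $\lambda$ preserves $\E$;
\item $q$ is a morphism of distributive laws from $\lambda$ to some distributive law $\lambda'$ of $\T'$ over $F$.
\end{enumerate}
When they hold, $\lambda'$ is unique.
\end{theorem}

\begin{proof}
$(1)\To(2)$. By Lemma~\ref{lem:key}, $FT'X$ is a model. We may therefore define
\[
\lambda'_X=(F\eta'_X)^\flat\colon T'FX\to FT'X .
\]
The unit law $\lambda'_X\circ\eta'_{FX}=F\eta'_X$ holds by definition. It remains to prove naturality in $f\colon X\to Y$, the multiplication law, and compatibility with $q$:
\begin{align*}
\lambda'_Y\circ T'Ff&=FT'f\circ\lambda'_X
 &&\colon\ T'FX\to FT'Y,\\
F\mu'_X\circ\lambda'_{T'X}\circ T'\lambda'_X&=\lambda'_X\circ\mu'_{FX}
 &&\colon\ T'T'FX\to FT'X,\\
\lambda'_X\circ q_{FX}&=Fq_X\circ\lambda_X
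 &&\colon\ TFX\to FT'X.
\end{align*}
Every arrow in these equations is a homomorphism, by construction or by Lemma~\ref{lem:lift}, and the three codomains are models. So we compare on generators. Precomposing with $\eta'_{FX}$, $\eta'_{T'FX}$ and $\eta_{FX}$ respectively, and simplifying by~\eqref{eq:gen} and the unit laws of $\lambda$ and $\lambda'$, the equations become
\begin{align*}
F(\eta'_Y\circ f)&=F(T'f\circ\eta'_X),\\
F(\mu'_X\circ\eta'_{T'X})\circ\lambda'_X&=\lambda'_X,\\
F\eta'_X&=F(q_X\circ\eta_X).
\end{align*}
These follow from the three identities in~\eqref{eq:gen}, in that order.

$(2)\To(1)$. We have $Fq_X\circ\lambda_X=\lambda'_X\circ q_{FX}$, and $q_{FX}\circ l_{FX}=q_{FX}\circ r_{FX}$ by Lemma~\ref{lem:q}(2).

\emph{Uniqueness.} Let $\kappa$ be any law as in (2). By its multiplication law, naturality of $q$, and compatibility with $q$,
\begin{align*}
\kappa_X\circ(\mu'_{FX}\circ q_{T'FX})
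&=F\mu'_X\circ\kappa_{T'X}\circ T'\kappa_X\circ q_{T'FX}\\
&=F\mu'_X\circ\kappa_{T'X}\circ q_{FT'X}\circ T\kappa_X\\
&=F(\mu'_X\circ q_{T'X})\circ\lambda_{T'X}\circ T\kappa_X .
\end{align*}
By Lemma~\ref{lem:q}(3), this says that $\kappa_X\colon T'FX\to FT'X$ is a homomorphism. Its unit law then gives $\kappa_X=(F\eta'_X)^\flat$.
\end{proof}

The last calculation is needed only for the added generality. Under (A1)--(A3) the arrow $q_{FX}$ is epic, and uniqueness is immediate. The next example shows that $q_{FX}$ need not be epic in general.

\begin{example}[Paths and words]\label{ex:graphs}
Let $\Cat$ be the category of directed multigraphs, and let $\T$ be the path monad, whose algebras are the small categories. Let $EX$ be the edgeless graph on the pairs of vertices of $X$, with $l$ and $r$ the two projections. The models are the categories with at most one object. The free model on the empty graph is empty. On any other graph it is the monoid of all words of edges, and $q$ sends a path to its word.

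Regard a monoid $M$ as a graph with one vertex, and put $FX=M\times X$. Let $\lambda_X$ be the identity on vertices, and on paths let
\[
\lambda_X\big((m_1,e_1)\cdots(m_n,e_n)\big)=(m_1\cdots m_n,\ e_1\cdots e_n).
\]
This is a distributive law by the monoid axioms. It preserves $\E$, because $EFX$ has no edges and $FT'X$ has at most one vertex. Theorem~\ref{thm:main} therefore applies, and $\lambda'$ is given by the same formula on all words. However, if $X$ consists of one edge $e$ between two distinct vertices, the word $(1,e)(1,e)$ is not in the image of $q_{FX}$. Epis of graphs are surjective, so $q_{FX}$ is not epic.
\end{example}

\begin{remark}\label{rem:subst}
The proof in~\cite{BHKR15} applies the universal property of $q_{FX}$ to the pair $l_{FX}^\sharp,r_{FX}^\sharp\colon TEFX\to TFX$, whereas $q_{FX}$ is defined by the pair~\eqref{eq:pair} at $FX$. The two coequalizers can differ. For the equation $x+y=y+x$ on a binary operation and $Y=\{y\}$, we have $l_Y=r_Y$, but $q_Y$ identifies the distinct terms $(y+y)+y$ and $y+(y+y)$. That proof thus needs a further step, from the equations to their substitution instances. The statement of the theorem is unaffected. The step does not arise in our proof, because~\eqref{eq:pres} is applied directly at the carrier of a model.
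\end{remark}

\subsection{Copointed Functors and Comonads}

A law over a copointed functor $\tup{F,\epsilon}$ must also satisfy $\epsilon_T\circ\lambda=T\epsilon$. A law over a comonad $\tup{F,\epsilon,\delta}$ must satisfy this and $\delta_T\circ\lambda=F\lambda\circ\lambda_F\circ T\delta$. Comparing on generators also recovers the corresponding versions of the theorem~\cite[Propositions~4.10 and~4.12]{BHKR15}.

\begin{proposition}
Suppose that $\lambda$ preserves $\E$. If $\lambda$ is a law over a copointed functor or over a comonad, then so is $\lambda'$.
\end{proposition}

\begin{proof}
For any algebra $\tup{A,\alpha}$, naturality and the respective axioms give
\begin{align*}
\epsilon_A\circ F\alpha\circ\lambda_A
 &=\alpha\circ\epsilon_{TA}\circ\lambda_A=\alpha\circ T\epsilon_A,\\
\delta_A\circ F\alpha\circ\lambda_A
 &=FF\alpha\circ\delta_{TA}\circ\lambda_A
 =F(F\alpha\circ\lambda_A)\circ\lambda_{FA}\circ T\delta_A .
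\end{align*}
So $\epsilon_A\colon FA\to A$ and $\delta_A\colon FA\to FFA$ are homomorphisms. The required identities
\[
\epsilon_{T'X}\circ\lambda'_X=T'\epsilon_X,\qquad
\delta_{T'X}\circ\lambda'_X=F\lambda'_X\circ\lambda'_{FX}\circ T'\delta_X
\]
thus equate homomorphisms from $T'FX$ into $T'X$ and $FFT'X$. Both codomains are models, the second by Lemma~\ref{lem:key}. On generators, both sides of the first identity give $\eta'_X\circ\epsilon_X$, and both sides of the second give $FF\eta'_X\circ\delta_X$.
\end{proof}

\section{Discussion and Conclusion}\label{sec:conc}

We have proved the theorem of Bonsangue, Hansen, Kurz and Rot from the universal property of free models. The existence of $\lambda'$ takes one factorisation (Lemma~\ref{lem:key}) and three comparisons on generators, which reduce to the definitions of $T'f$, $\mu'$ and $q$.

The proof in~\cite{BHKR15} extends preservation to a parallel pair of homomorphisms and factors $Fq\circ\lambda$ through a coequalizer, which calls for the step in Remark~\ref{rem:subst}. It then derives the multiplication law from a diagram on thirteen objects, and cancels $q_{T'FX}\circ Tq_{FX}$ by (A2). None of these steps occurs here. Hypothesis (A2) can be dropped, while (A1) and (A3) serve only to supply free models. A second argument, due to Ghani, is outlined in~\cite[Remark~4.4]{BHKR15}. It rests on Street's correspondence~\cite{Str72} between distributive laws and monad morphisms into a right Kan extension, and on a description of $\T'$ as a coequalizer of monads. It needs those Kan extensions and the free monad on $E$, whose existence is not among the hypotheses of the theorem.

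The ingredients of our proof are known. The correspondence between distributive laws and liftings goes back to Applegate and Beck; see~\cite{Beck69,Joh75}. Our formula for $\lambda'$ is the usual mate construction, and Kowalzig, Kr\"ahmer and Slevin~\cite[Theorem~2.5]{KKS15} show that it yields a distributive law for a lifting through any adjunction, also in the comonad case. For quotients, \cite[Remark~4.5]{BHKR15} notes that $\lambda'$ exists exactly when the lifted functor restricts to $\T'$-algebras, and refers to a similar result of Manes and Mulry~\cite[Corollary~3.4.2]{MM07}. There, preservation is connected to this restriction only by way of the theorem. Our contribution is to make that connection first and directly, in Lemma~\ref{lem:key}, and to deduce the theorem from it. In doing so we need neither the general correspondence nor an identification of models with $\T'$-algebras.

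Closely related arguments appear in work on composing monads on $\Set$. Dahlqvist, Parlant and Silva~\cite[Section~3.3]{DPS18} assume that a lifted monoidal monad sends models to models, and obtain the axioms of the quotient law from the fact that $q$ is epic. Parlant, Rot, Silva and Westerbaan~\cite{PRSW20} take the same property as their definition of preservation, and appeal to the correspondence with liftings. Both start from the conclusion of Lemma~\ref{lem:key}, rather than from condition~\eqref{eq:pres}.

Example~\ref{ex:graphs} shows that the theorem also applies when equations make new composites available, so that the free model has elements not represented by any term. It remains to be seen whether this is useful in the operational semantics of typed or diagrammatic languages.

\end{document}
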